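\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\SL}{{SL}_3(\CC)}

\title[Klein's quotient singularity is exceptional]
{Klein's quotient singularity is exceptional: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The purpose of this note is to give a short elementary proof of a theorem of
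Markushevich and Prokhorov \cite[Theorem 3.1]{MP1}: the quotients of $\CC^3$ by
Klein's simple group $J_{168}$ and by its central extension $J'_{504}$ are
exceptional singularities. This class of singularities comes from Shokurov's
theory of complements \cite{Sh}, and the two quotients were its first known
canonical members in dimension $3$.

The original proof uses the existence of complements and inversion of
adjunction to reduce the question to invariant plane curves of degree at most
$18$. These are then examined case by case with the help of Klein's
invariants. In \cite{MP2} the same authors found a shorter argument, valid for
all finite groups without reflections and without semiinvariants of degree
$\le 3$. It keeps inversion of adjunction, and replaces the complements and the
case analysis by two connectedness theorems for the locus of log canonical
singularities. Cheltsov and Shramov \cite{CS} sharpened this result and went on
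to higher dimensions, using equivariant log canonical thresholds and
Nadel--Shokurov vanishing.

For Klein's group, none of these theorems is needed, and neither is resolution
of singularities. B\'ezout's theorem shows that an invariant plane curve of
degree $d$ has multiplicity less than $d/3$ at every point. Differentiating a
local equation of the boundary turns this bound directly into the required
bound on discrepancies. Apart from B\'ezout's theorem, we quote only the
ramification formula and standard facts about the group of order $168$.

Several of the ideas are borrowed. The passage to $\CC^3$ and to the tangent
cone of the boundary follows \cite{MP1}, \cite{MP2}. Counting the singular
points in an orbit goes back to \cite[Lemma 2.8]{MP1}, where the genus formula
is applied to irreducible curves. We use the classical polar inequality
instead; it holds for reducible curves too, and so leaves no cases to
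distinguish. The estimate of Lemma \ref{local} is usually obtained from
inversion of adjunction and \cite[Lemma 8.10]{Ko}. Our direct proof is a
logarithmic variant of the estimate for orders of partial derivatives used by
Ein, Lazarsfeld, Smith and Varolin \cite[\S 4]{ELSV} to compare Jacobian and
multiplier ideals.

Section 1 fixes the terminology and proves two lemmas in which no group
appears. Section 2 gives a sufficient condition for exceptionality in terms of
multiplicities of invariant curves (Proposition \ref{criterion}). In Section 3
we check this condition for Klein's group and obtain the main result (Theorem
\ref{main}).

\section{Definitions and preliminary results}

Let $(X\ni P)$ be a germ of a normal complex threefold. A {\it divisor over}
$(X\ni P)$ is a prime divisor $E$ on a normal variety, proper and birational
over $X$, whose image in $X$ contains $P$. This image is the {\it center} of
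$E$. We identify $E$ with its valuation $v_E$, and also write $v_E$ for the
order along $E$ of a rational $3$-form or of the pullback of an $\RR$-Cartier
divisor. If a $3$-form $\omega$ generates $\OO_X(K_X)$ at $P$ and $D$ is
$\RR$-Cartier, then the {\it discrepancy} of $E$ is
$$
a(E,X,D)=v_E(\omega)-v_E(D).
$$
The pair $(X,D)$ is {\it log canonical} if all its discrepancies are $\ge -1$.
A {\it boundary} is a divisor with real coefficients between $0$ and $1$.

\begin{definition}[{\cite[1.5]{Sh}}]
The germ $(X\ni P)$ is {\it exceptional} if, for each boundary $D$ with $(X,D)$
log canonical, the equality $a(E,X,D)=-1$ holds for at most one exceptional
divisor $E$ over $(X\ni P)$.
\end{definition}

\begin{lemma}\label{local}
Let $U=\CC^3$ have coordinates $s,x,z$ and origin $p$. Put $S=\{s=0\}$ and
$\Omega=\frac{ds}{s}\wedge dx\wedge dz$. Let $E\ne S$ be a divisor over
$(U\ni p)$, and let $\lambda=v_E(\Omega)+1$. Then $\lambda>0$, and
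\begin{equation}\label{order}
v_E(h)\le\lambda\,\mult_p(h|_S)
\end{equation}
for every $h\in\OO_{U,p}$ with $h|_S\ne0$.
\end{lemma}

\begin{proof}
We work at the generic point of $E$. There the model is nonsingular, the
elements of $\OO_{U,p}$ are regular, and $E$ has a local equation $t$. A
nonzero rational function can be written as $g=t^ku$ with $u$ a unit, so that
$dg/g=k\,dt/t+du/u$. Since $dt\wedge dt=0$, the form
$$
\frac{ds}{s}\wedge\frac{dg}{g}\wedge dz=\frac{\partial_xg}{g}\,\Omega
$$
has at most a simple pole along $E$. In other words,
$$
v_E(g)\le v_E(\partial_xg)+\lambda .
$$
By symmetry, the same holds for $\partial_z$. Let $m=\mult_p(h|_S)$. Some
derivative $\partial_x^i\partial_z^jh$ with $i+j=m$ does not vanish at $p$, and
hence has order $0$ along $E$. Applying the last inequality $m$ times, we get
(\ref{order}).

As $E\neq S$, the center of $E$ does not contain $S$. Choose a polynomial $h$
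vanishing on this center but not on all of $S$. Then $v_E(h)>0$, and
(\ref{order}) forces $\lambda>0$.
\end{proof}

The second lemma is the classical polar inequality.

\begin{lemma}\label{polar}
Let $C\subset\PP^2$ be a reduced, possibly reducible, curve of degree $d$, and
let $m_p=\mult_pC$. Then $\sum_{p\in C}m_p(m_p-1)\le d(d-1)$.
\end{lemma}

\begin{proof}
Choose coordinates $y_1,y_2,y_3$ with $(1:0:0)\notin C$, and let $\varphi$ be
the equation of $C$. Every irreducible factor of $\varphi$ is simple and
involves $y_1$, so $\varphi$ is coprime to $\partial\varphi/\partial y_1$. The
latter form has degree $d-1$ and multiplicity at least $m_p-1$ at $p$. Now
apply B\'ezout's theorem.
\end{proof}

\section{Quotient singularities}

Let $G\subset\SL$ be a finite group, let $\pi\colon V=\CC^3\to X=V/G$ be the
quotient map, and put $P=\pi(0)$. The variety $X$ is $\QQ$-factorial. No
nontrivial element of $G$ fixes a plane pointwise, so $\pi$ is unramified in
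codimension $1$, and $\omega=dy_1\wedge dy_2\wedge dy_3$ descends to a
generator of $\OO_X(K_X)$. Denote by $W$ the blow-up of $V$ at $0$, and by
$S=\PP^2$ its exceptional divisor.

Let $F\subset Y$ be a divisor over $(X\ni P)$. A component $E$ of its preimage
in the normalization of $Y$ in $\CC(V)$ is a divisor over $(V\ni0)$; we say
that $E$ {\it lies above} $F$. For example, $S\subset W$ lies above
$S/G\subset W/G$. If $e$ is the ramification index along $E$, then $v_E$
restricts to $ev_F$ on $\CC(X)$, so $E$ determines $F$. The ramification
formula reads $v_E(\omega)=ev_F(\omega)+e-1$. Therefore, for any boundary $D$,
\begin{equation}\label{ramification}
a(E,V,\pi^*D)+1=e\bigl(a(F,X,D)+1\bigr).
\end{equation}

\begin{proposition}\label{criterion}
Suppose that
\begin{equation}\label{third}
\mult_pC<\tfrac13\deg C
\end{equation}
for every reduced $G$-invariant curve $C\subset\PP^2$ and every $p\in\PP^2$.
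If $D$ is a boundary with $(X,D)$ log canonical, then $a(F,X,D)>-1$ for every
divisor $F\ne S/G$ over $(X\ni P)$. In particular, $(X\ni P)$ is exceptional.
\end{proposition}

\begin{proof}
Write $D=\sum b_iD_i$ with $b_i>0$ and $P\in D_i$. Let $\psi_i\in\OO_{V,0}$ be
an equation of $\pi^*D_i$. Its initial form, of degree $d_i\ge1$, defines an
effective divisor $C_i$ on $S$. By (\ref{ramification}) and log canonicity,
\begin{equation}\label{degree}
3-\sum b_id_i=a(S,V,\pi^*D)+1\ge0 .
\end{equation}
The elements of $G$ multiply $\psi_i$ by units, so $C_i$ is $G$-invariant.
Hence it is a sum of reduced invariant curves, possibly with repetitions. Both
sides of (\ref{third}) are additive, so $\mult_pC_i<d_i/3$. Together with
(\ref{degree}), this gives
\begin{equation}\label{small}
\sum b_i\mult_pC_i<1\qquad\text{for all }p\in S.
\end{equation}

By (\ref{ramification}), it suffices to show that $a(E,V,\pi^*D)>-1$ for every
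divisor $E\ne S$ over $(V\ni0)$. Since $W\to V$ is proper, the center of $E$ on
$W$ contains a point $p\in S$. After a linear change of coordinates,
$p=(1:0:0)$. In the chart $y_1=s$, $y_2=sx$, $y_3=sz$ of $W$, and in the
notation of Lemma \ref{local}, we have
$$
\omega=s^3\Omega,\qquad \psi_i=s^{d_i}h_i,
$$
where $h_i\in\OO_{W,p}$ and $h_i|_S$ is a local equation of $C_i$. Now
(\ref{degree}), Lemma \ref{local} and (\ref{small}) yield
\begin{align*}
a(E,V,\pi^*D)+1
&=\Bigl(3-\sum b_id_i\Bigr)v_E(s)+\lambda-\sum b_iv_E(h_i)\\
&\ge\lambda\Bigl(1-\sum b_i\mult_pC_i\Bigr)>0. \qedhere
\end{align*}
\end{proof}

\section{Klein's group}

Let $J_{168}\subset\SL$ be Klein's simple group \cite{Kl}, and let $J'_{504}$
be the group obtained from it by adjoining the scalar matrices of order $3$.

\begin{theorem}\label{main}
For $G=J_{168}$ and for $G=J'_{504}$, the germ of $\CC^3/G$ at the image of the
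origin is an exceptional singularity.
\end{theorem}

We use two standard facts about $J_{168}\simeq PSL_2({\mathbb F}_7)$. In
Klein's coordinates it contains $\tau=\diag(\epsilon,\epsilon^2,\epsilon^4)$,
where $\epsilon=\exp(2\pi i/7)$. Its proper subgroups of order greater than $8$
are isomorphic to $A_4$, $S_4$ or the nonabelian group of order $21$ (see
\cite[II.8.27]{Hu}, or the table \cite{CL}). The next lemma is classical, and
follows quickly from these facts.

\begin{lemma}\label{klein}
For the action of $J_{168}$ on $\PP^2$, every orbit has at least $21$ points,
and every invariant curve has degree at least $4$.
\end{lemma}

\begin{proof}
A shorter orbit would have a stabilizer of order greater than $8$. This
stabilizer contains a subgroup $H$ which is either $A_4$ or nonabelian of order
$21$. The irreducible representations of these two groups have dimensions $1$
and $3$ only. As $H$ preserves a line in $\CC^3$, it is diagonalizable, hence
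abelian, which is absurd.

The equation of an invariant curve is an invariant form, because a nonabelian
simple group has no nontrivial homomorphism to $\CC^*$. A monomial
$y_1^ay_2^by_3^c$ is fixed by $\tau$ only when $7$ divides $a+2b+4c$. In degrees
$1$, $2$, $3$ this leaves just $y_1y_2y_3$. But the coordinate triangle is not
invariant, since its three vertices cannot contain an orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two groups have the same image in $PGL_3(\CC)$. By Proposition
\ref{criterion}, it is enough to verify (\ref{third}) for a reduced
$J_{168}$-invariant curve $C$, of degree $d$, say. Suppose that $C$ has a point
of multiplicity $m\ge d/3$. By Lemma \ref{klein}, we have $m\ge2$, and there
are at least $21$ points of multiplicity $m$. Lemma \ref{polar} gives
$$
21\,m(m-1)\le d(d-1)\le 3m(3m-1).
$$
Thus $7(m-1)\le3m-1$, that is, $m\le3/2$, a contradiction.
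\end{proof}

\begin{remark}
The same proof applies to the Valentiner group of order $1080$, whose orbits in
$\PP^2$ have at least $36$ points and whose invariant curves have degree at
least $6$ (see \cite[\S 2]{B}). It does not recover the whole classification of
\cite{MP2}. Indeed, the Hessian group also gives an exceptional quotient, but
it preserves a union of $12$ lines with quadruple points, for which the two
sides of (\ref{third}) are equal.
\end{remark}

\end{document}
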